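\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\newcommand{\prop}[1]{\medskip\noindent{\bf Proposition #1:} }
\newcommand{\pf}{\smallskip\noindent{\bf proof:} }
\newcommand{\done}{\hfill$\Diamond$\medskip}

\begin{document}
\title{An integrable system for the $(1,6)$-polarised abelian surfaces}
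\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realise the system of Dorizzi, Grammaticos and Ramani as one member of a family of Lax systems in the Lie algebra of $G_2$. The regular fibres of this family complete to explicit $(1,6)$-polarised abelian surfaces, and we determine exactly which surfaces arise. All simple ones do.
\end{abstract}

\section{Integrable cubic potentials}

A particle in a homogeneous cubic potential on the plane seldom has a second integral. The integrable potentials that involve both variables are three of {\sc H\'enon--Heiles} type and a fourth one, due to {\sc Dorizzi, Grammaticos and Ramani} \cite{DGR}, \cite{MP}. Including the parameter $a$ of {\sc Hietarinta} \cite{Hie}, this {\em DGR-system} is given in canonical coordinates $(q,Q,p,P)$ by
\begin{align*}
H={}&\tfrac12p^2-\tfrac16P^2+q^3-\tfrac32qQ^2+\tfrac12Q^3+aq,\\
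G={}&\tfrac19(p-\tfrac12P)P^3-\tfrac32Q^3p^2-\tfrac32(q+Q)Q^2pP+(\tfrac12Q^3-q^2Q-qQ^2)P^2\\
&-\tfrac32q^3Q^3+\tfrac98q^2Q^4+\tfrac94qQ^5-\tfrac{15}8Q^6\\
&+a\bigl(-\tfrac32(q^2+qQ-2Q^2)Q^2+QpP+\tfrac13(q-Q)P^2\bigr)-\tfrac32a^2Q^2 .
\end{align*}
(The arXiv version of \cite{SvS} misprints the first coefficient in the last line as $-\frac23$.)

{\sc Semmel} and {\sc van Straten} \cite{SvS} proved, using Laurent series and computer algebra, that a general fibre $H=h$, $G=g$ is the complement of a curve of geometric genus $4$ with a $D_4$-point in a $(1,6)$-polarised abelian surface. For $a=0$ this surface is $E_\rho\times E_\rho$, where $j(E_\rho)=0$. For $a\ne0$ they did not identify it, and they expected it not to split. The moduli space of $(1,6)$-polarised surfaces, described by {\sc Gross} and {\sc Popescu} \cite{GP} and studied further in the thesis of {\sc Biroth} \cite{Bir}, has dimension three. The DGR-fibres have at most two moduli, so they miss the general surface. We construct a larger system that reaches it.

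Let $\fg$ be the Lie algebra of $G_2$ in its seven-dimensional representation. Its invariants $I_2,I_6$ are defined by
\[\det(\xi-X)=\xi\bigl(\xi^2(\xi^2-I_2)^2-I_6\bigr).\]
Let $\OO$ be the orbit of a short root vector. It has dimension $8$ and Jordan type $(3,2,2)$. Our phase space $\cM$ is the quotient by $G_2$ of the set of pairs $(X,Y)\in\OO\times\fg$ with trivial stabiliser and with closed orbit in $\fg\times\fg$. We will see that
\[I_2(zX+Y)=l(z)=l_1z+l_0,\qquad I_6(zX+Y)=c(z)=c_3z^3+\dots+c_0 .\]
Here $l_0,l_1,c_0,c_1$ are Casimir functions and $c_2,c_3$ commute. We denote by $\cF_b\subset\cM$ the fibre over $b=(l,c)$, and call $b$ {\em regular} if each of $c$ and
\[c^*:=4l^3-27c\]
has three distinct roots. The curve
\[\cC_b:\quad x^2(x^2-3l(z))^2=c^*(z)\]
then has genus $4$, and it covers two elliptic curves $\cE_1,\cE_2$ with degrees $2$ and $3$. We put $\cA_b:=\Jac(\cC_b)/(\cE_1+\cE_2)$. The {\em degree} of a curve on a polarised surface is its intersection number with the polarisation.

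\bigskip
\centerline{\bf Theorem}
\medskip
{\em
{\rm (i)} For every regular $b$ the fibre $\cF_b$ is isomorphic to $\cA_b\setminus\cD_b$, where $\cD_b$ is a birational image of $\cC_b$. The curve $\cD_b$ has a single singular point, of type $D_4$, and defines a very ample polarisation of type $(1,6)$. The hamiltonian vector fields of $c_2,c_3$ extend to a basis of the linear vector fields on $\cA_b$.

{\rm (ii)} The DGR-system, with the plane $Q=P=0$ removed, is a level set of the Casimir functions, with
\[l=-az,\qquad c=\tfrac23Gz^3+8Hz^2-16z .\]
Hence {\rm (i)} describes the DGR-fibre over every $(a,h,g)$ with
\begin{equation}\label{disc}
g\,(3h^2+2g)(2a^3+9g)(4a^3+27h^2+18g)\neq0 .
\end{equation}
For $a=0$ the polarised surface is one fixed surface $\cA_*\simeq E_\rho\times E_\rho$. For each $a\ne0$ and very general $(h,g)$ it has Picard number one, and so is simple.

{\rm (iii)} A $(1,6)$-polarised abelian surface other than $\cA_*$ is isomorphic to some $\cA_b$ if and only if
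\begin{itemize}
\item it has no elliptic subgroup of degree $1$ or $2$,
\item it has at most one elliptic subgroup of degree $3$, and
\item no polarised automorphism of order $3$ fixes such a subgroup pointwise.
\end{itemize}
In particular, every simple $(1,6)$-polarised abelian surface occurs.}
\bigskip

The polynomial in \eqref{disc} is the discriminant found in \cite{SvS}, so (ii) covers all smooth DGR-fibres. The first condition in (iii) is equivalent to very ampleness. The other two exclude only two one-parameter families of very ample surfaces. The proofs use neither the theorem of \cite{SvS} nor a computer.

Several ingredients are known. The commuting functions come from the shift of argument of {\sc Mishchenko} and {\sc Fomenko} \cite{MF}, and the flows are solved by factorisation as in \cite{RS}. Spectral curves for $G_2$ were studied by {\sc Katzarkov} and {\sc Pantev} \cite{KP} and by {\sc Hitchin} \cite{Hit}, who showed that the involution underlying $c\mapsto c^*$ is Langlands duality. The description of Higgs fields as a torsor under their automorphism sheaf follows {\sc Donagi} and {\sc Gaitsgory} \cite{DG}. Their regularity assumption fails at $z=\infty$. There we meet an instance of {\sc Yun}'s minimal reduction types \cite{Yun}, which we treat directly in the appendix.

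\section{The shift of argument}

Let $\alpha$ and $\beta$ be the short and the long simple root, and $\theta=3\alpha+2\beta$. Root vectors are written $e_\gamma$ and $f_\gamma=e_{-\gamma}$, and $\fb$ is the upper Borel subalgebra. The coroot $\alpha^\vee$ has weight $-2$ on $f_\alpha\in\OO$ and weights at most $3$ on $\fg$. So a term $z^j$ in $I_6(zf_\alpha+Y)$ requires $2j\le3(6-j)$, that is $j\le 3$. Likewise $\deg l\le1$.

The variety $\cM$ is smooth of dimension $8$. It inherits a Poisson bracket from the Kirillov bracket on $\OO$ and the zero bracket on $\fg$.

\prop{1} The functions $l_0,l_1,c_0,c_1$ are Casimirs, and $c_2,c_3$ commute. Put $\varphi=zX+Y$ and write $z^{-j}\nabla I_6(\varphi)=M_++M_-$, where $M_+$ collects the positive powers of $z$. The flow of $c_{j+1}$ is
\begin{equation}\label{lax}
\dot\varphi=[M_-,\varphi]=-[M_+,\varphi].
\end{equation}

\pf The functions $l_0,c_0$ depend on $Y$ only. The $X$-gradients of $l_1,c_1$ are $\nabla I_2(Y),\nabla I_6(Y)$. These commute with $Y$, so the flows are tangent to the $G_2$-orbits. The $X$-gradient of $c_{j+1}$ is the coefficient $M_j$ of $z^j$ in $\nabla I_6(\varphi)$. From $[\nabla I_6(\varphi),\varphi]=0$ we get $[M_-,\varphi]=z[M_j,X]$. This is \eqref{lax}, and a Lax equation preserves $l$ and $c$.\done

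If a polynomial $\varphi\in\fg[z]$ is generically regular semisimple, its roots have a monodromy group, which is a subgroup of the Weyl group.

\prop{2} Suppose that this group contains a rotation of order $6$. Then $\varphi$ lies in no fixed proper parabolic subalgebra, and its stabiliser in $G_2$ is trivial. If $\varphi=zX+Y$, the orbit of $(X,Y)$ is closed.

\pf Inside a proper parabolic the monodromy has order at most $2$. An element of the stabiliser gives a monodromy invariant point of the maximal torus. The rotation $r$ fixes only the identity, as $\det(1-r)=1$. The same applies to every pair in the orbit closure, so the closure contains no smaller orbit.\done

\section{The DGR-system as a level set}

Under $SL_2\times SL_2\subset G_2$, with $V$ the standard representation of the short factor, we have
\[\C^7=(\C^2\otimes V)\oplus S^2V,\qquad \fg=\mathfrak{sl}_2\oplus S^2V\oplus(\C^2\otimes S^3V).\]
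For a binary quadric $A=(A_0,A_1,A_2)$ and cubic $B=(B_0,\dots,B_3)$, both written with binomial coefficients, and a scalar $k$, put
\[Z(A,B,k):=\begin{pmatrix}
-A_1&A_0&0&0&0&0&0\\
-A_2&A_1&0&0&0&0&0\\
-B_1&B_0&-2A_1&2A_0&0&0&0\\
-B_2&B_1&-A_2&0&A_0&0&0\\
-B_3&B_2&0&-2A_2&2A_1&0&0\\
k&0&4B_2&-8B_1&4B_0&-A_1&A_0\\
0&k&4B_3&-8B_2&4B_1&-A_2&A_1
\end{pmatrix}.\]
Let $e:=E_{16}+E_{27}$, in terms of matrix units. Schur's lemma determines each block of the action of $\fg$ up to a scalar. Hence, in a suitably scaled basis, the matrices $e+Z(A,B,k)$ form the Slodowy slice of $\fg$ at the highest root vector $e$. The lower triangular part of $\fg$ is a Borel subalgebra, with simple root coordinates $A_2$ and $B_0$.

Put $d=A_1^2-A_0A_2$ and
\[n_0=B_0B_2-B_1^2,\qquad n_1=B_0B_3-B_1B_2,\qquad n_2=B_1B_3-B_2^2,\]
and let $R$ be the resultant of $A$ and $B$. On the slice we have $I_2=3d+k$ and
\begin{equation}\label{inv}
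\tfrac14I_6=d(d-k)^2-4(9d-k)(A_1n_1-A_0n_2-A_2n_0)+4(n_1^2-4n_0n_2-R).
\end{equation}
By $SL_2$-invariance it suffices to check this for $A_0=A_2=0$. There $R=-8A_1^3B_0B_3$, and eliminating the last five coordinates leaves a $2\times2$ determinant.

\prop{3} With $u=-Q/2$ and $v=P/6$, put
\begin{align*}
X&=e+Z\bigl((u^2,uv,v^2),(u^3,u^2v,uv^2,v^3),0\bigr),\\
Y&=Z\bigl((0,0,1),(1,0,q/2,p/2),3u^2-a\bigr).
\end{align*}
This is an isomorphism from $\C^4\setminus\{Q=P=0\}$ to the level set
\[l_0=c_0=0,\qquad l_1=-a,\qquad c_1=-16\]
in $\cM$. It satisfies $c_2=8H$ and $c_3=\frac23G$. The induced bracket is a constant multiple of the canonical one.

\pf Put $m=-v/u$. A unipotent element of $SL_2$ brings $X+wY$ to the point of the slice with $k=w(3u^2-a)$ and
\[A=(u^2,0,w),\qquad B=(u^3,0,0,0)+w\bigl(1,\,m,\,m^2+\tfrac q2,\,m^3+\tfrac32mq+\tfrac p2\bigr).\]
For $A_1=0$ one has $R=A_2(A_2B_0-3A_0B_2)^2+A_0(A_0B_3-3A_2B_1)^2$. Substitution in \eqref{inv} gives
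\[I_2=-aw,\qquad I_6=\tfrac23Gw^3+8Hw^4-16w^5 .\]
With $z=1/w$ these are the asserted $l$ and $c$. The equation $\xi^2(\xi^2-l)^2=c$ is Eisenstein at $z=0$, so Proposition 2 applies.

Next we intersect the slice with $\OO$, whose elements satisfy $X^3=0$ and $\operatorname{rk}X^2=1$. The upper right $2\times2$ block of $X^2$ has determinant $-4d$, and that of $X^3$ is the scalar $3d+k$. So $d=k=0$. If $A=0$, then $X^2$ is zero or has rank at least two. Otherwise we may take $A=(1,0,0)$, and then $\operatorname{rk}X^2=1$ means $B=(\pm1,0,0,0)$. These matrices do have Jordan type $(3,2,2)$. So the intersection consists of the displayed $X$ with $(u,v)\ne0$. (Compare \cite{FJLS}.)

Now take any pair in the level set. Then $Y$ is nilpotent, and we make it lower triangular. For weight reasons $c_1=-16X_eA_2(Y)^3B_0(Y)^2$, where $X_e$ is the $e$-coordinate of $X$. So $Y$ is regular, and only its Borel subgroup remains to be used. A unique element of the torus achieves $A_2(Y)=B_0(Y)=1$, and then $X_e=1$. A unique element of the five-dimensional Heisenberg group opposite to $e$ moves $X$ into the slice. A unique element of the remaining root group achieves $B_1(Y)=0$. Finally $l_1$ determines $k(Y)$. This is the inverse map.

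The induced bracket is polynomial in $q,Q,p,P,a$, because the plane has codimension two. The scaling $(t^5X,t^{-1}Y)$ gives these variables the weights $2,2,3,3,4$ and the bracket the weight $-5$. So the bracket is given by a constant matrix $S_{ij}=\{q_i,p_j\}$, where $(q_1,q_2,p_1,p_2)=(q,Q,p,P)$. By Proposition 1 we have $\{G,H\}=0$. At $a=Q=0$ this reads
\[(S_{12}+S_{21})p+\tfrac13(S_{11}-S_{22}-2S_{12})P=0,\]
and the coefficient of $Q^2p^3$ gives $S_{21}=0$. So $S$ is scalar. It is non-zero by Proposition 6 below.\done

For the DGR-system $c^*=-(4a^3+18g)z^3-216hz^2+432z$, so regularity of $b$ is exactly condition \eqref{disc}. Since $G$ vanishes on $Q=P=0$, the regular fibres avoid that plane.

\medskip\noindent{\bf Remark:} In the gauge of Proposition 3, Hamilton's equations for $H$ read $\frac{d}{dt}(X+wY)=[M,X+wY]$ with
\[M=Z\bigl((1,0,q),(0,0,\tfrac12u^2,\tfrac32uv),-u^3-w\bigr)-2E_{23}-\tfrac12E_{56}.\]

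\section{The curve and its abelian surface}

Let $b$ be regular and write $\cC=\cC_b$. Over a general $z$, the six values of $x$ are the values $\gamma(\varphi(z))$ of the long roots. We accordingly denote points of $\cC$ by $\gamma$. Put $r=x^3-3lx$. The equation of $\cC$ has the two forms
\[r^2=c^*\qquad\text{and}\qquad (x^2-l)^2(x^2-4l)=-27c .\]
Its $x$-derivative is $6r(x^2-l)$. The two forms show that the $z$-derivative is non-zero wherever this vanishes. Over $z=\infty$ there are three points $\infty_i$, at which $x^2/z$ takes three distinct non-zero values. So $\cC$ is a smooth sextic in $\P(1,1,2)$, connected and of genus $4$.

The monodromy is transitive on the long roots and equals $-1$ at $\infty$, so it contains a rotation of order $6$. If $l$ and $c$ are coprime, the finite local monodromies are three reflections of one class, at the roots of $c$, and three of the other class, at the roots of $c^*$.

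The involution $\sigma:x\mapsto-x$ fixes the $\infty_i$ and the three zeros $R_i$ of $x$. Its quotient $\pi_1:\cC\to\cE_1$ therefore has genus one. The functions $(z,r)$ define a triple cover $\pi_2:\cC\to\cE_2=\{r^2=c^*\}$. As the two degrees are coprime,
\[\cA_b=\Pic(\cC)/(\pi_1^*\Pic\cE_1+\pi_2^*\Pic\cE_2).\]
Let $\iota:\cC\to\cA_b$ send a point to its class, and put $\cD_b:=\iota(\cC)$. Note that $\iota\sigma=-\iota$.

\prop{4} The curve $\cD_b$ is birational to $\cC$ and defines a very ample $(1,6)$-polarisation. Its only singularity is an ordinary triple point at $0$, and its Gauss map is $z$.

\pf Both $\pi_i^*$ are injective, as the covers are ramified of prime degree. The images are orthogonal, because $\sigma$ acts on them by $+1$ and $-1$. They have degrees $2$ and $3$, so they meet only in $0$, and their sum has type $(1,6)$. Its complement in $\Jac(\cC)$ has the same type \cite[12.1.5]{BL}. This complement is the dual of $\cA_b$, and its polarisation is the class $\iota_*[\cC]\in H_2(\cA_b)$. So $\iota_*[\cC]$ has type $(1,6)$. It is primitive, hence $\iota$ is birational onto a curve of arithmetic genus $7$.

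The forms on $\cA_b$ are those with trace zero on $\cE_1$ and $\cE_2$. A basis is
\[\omega=\frac{dz}{r(x^2-l)},\qquad z\,\omega .\]
These have no common zero, so $\iota$ is an immersion with Gauss map $z$. Let $z_i$ be the root of $c^*$ under $R_i$. The $\pi_2$-fibre over $(z_i,0)$ is $R_i$ plus a $\pi_1$-fibre, so $\iota(R_i)=0$. The three branches have distinct tangents $z_i$, and they account for the whole difference $7-4$.

An elliptic curve through $0$ meets $\cD_b$ with multiplicity at least $3$. A $(1,6)$-polarisation is very ample if and only if there is no elliptic curve of degree $\le2$ \cite[\S10.4]{BL}.\done

The pair $(\cA_b,\cD_b)$ determines $\cC$, the points $R_i$ and $\infty_i$, and the Gauss map. It therefore determines $b$ up to {\em equivalence}, that is, up to affine changes of $z$ and the scaling $(t^2l,t^6c)$.

\medskip\noindent{\bf Remark:} For the DGR-system, $\cC$ is the Painlev\'e curve of \cite{SvS}. In the coordinates $(\bar x,\bar y)$ used there, $x=\sqrt6/\bar x$ and $z=-6/(\bar x^2(2\bar y-2\bar x^4+a))$.

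\section{Algebraic integrability}

Fix a regular $b$. A {\em Higgs field} will mean a holomorphic $G_2$-bundle on $\P^1$ with a section $\varphi$ of its adjoint bundle over $\C$, such that $(I_2,I_6)(\varphi)=(l,c)$ and $\varphi/z$ extends to $\infty$ with value in $\OO$. By Proposition 2, the Higgs fields on the trivial bundle are the points of $\cF_b$.

Every bundle comes from a dominant cocharacter $\mu$, which we write as $(\alpha(\mu),\beta(\mu))$. In these terms $\varphi$ is a polynomial with
\begin{equation}\label{bound}
\deg\varphi_\gamma\le1+\gamma(\mu),
\end{equation}
where $\gamma=0$ stands for the Cartan part. The coefficients of the highest allowed powers form an element $X\in\OO$.

Let $\varphi_b$ be the polynomial with invariants $(l,c)$ and values in the Kostant slice
\[\cS=f_\alpha+f_\beta+\C e_\alpha+\C e_\theta\]
(appendix {\bf A}). Its two coefficients have degrees at most $1$ and $3$. So it is a Higgs field with $\mu=(1,0)$ and $X=f_\alpha$. We take it as base point.

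\prop{5} The isomorphism classes of Higgs fields are in bijection with the points of $\cA_b$.

\pf {\em Local structure.} We claim that $\varphi(z_0)$ is regular for each finite $z_0$. This is clear if $cc^*(z_0)\ne0$. Let $z_0$ be a root of $cc^*$ with $l(z_0)\ne0$. Then the discriminant $cc^*$ has a simple zero. A non-regular $\varphi(z_0)$ would be semisimple, and would be a critical point of the discriminant. If instead $l(z_0)=c(z_0)=0$, then $\varphi(z_0)$ is nilpotent and $dI_6\neq0$ there. A non-regular nilpotent $N$ has $N^3=0$, so that $dI_6=\operatorname{tr}(N^5\,\cdot\,)=0$. This proves the claim.

By appendix {\bf A} at finite points and appendix {\bf B} at $\infty$, any two Higgs fields are locally isomorphic, and the sheaf of automorphisms is $\exp\fa$, where
\[\fa=\cO(-\infty)\,\varphi\oplus\cO(-3\infty)\,\nabla I_6(\varphi).\]
So the classes form the group $H^1(\P^1,\exp\fa)$.

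{\em The group.} For a local section $f$ of $z_*\cO_\cC$ put $\nu(f)=\sum f(\gamma)\gamma^\vee$, summed over the long roots of the Cartan subalgebra containing $\varphi(z)$. This is a section of $\fa$. Indeed, over $\C$ the sheaf $z_*\cO_\cC$ is generated by the powers $x^k$, and $\nu(x^k)$ is the gradient of an invariant polynomial. At $\infty$ we have $f(\gamma)=f(-\gamma)$, so the eigenvalues of $\nu(f)$ tend to zero, and this is the condition defining $\fa$ there. The map $\nu$ is onto, because
\begin{equation}\label{six}
\sum\gamma(\eta)\gamma^\vee=6\eta .
\end{equation}

Exponentiating gives a surjection $\nu:z_*\cO_\cC^*\to\exp\fa$, $u\mapsto\prod\gamma^\vee(u(\gamma))$. Call its kernel $\mathcal K$. The six $\gamma^\vee$ span the cocharacter lattice. Their relations are generated by the opposite pairs and the two triples with sum zero, that is, by the fibres of $\pi_1$ and $\pi_2$. Hence
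\[z_*\cO^*_{\cE_1}\times z_*\cO^*_{\cE_2}\longrightarrow\mathcal K\]
has kernel $\cO^*_{\P^1}$, and its cokernel has finite support. It follows that $H^2(\mathcal K)=0$ and that $\Pic\cE_1\times\Pic\cE_2$ maps onto $H^1(\mathcal K)$. Thus $H^1(\exp\fa)=\cA_b$.\done

The Lie algebra of $\cA_b$ is thereby identified with $H^1(\fa)$. This space has the basis $z^{-1}\nabla I_6(\varphi)$, $z^{-2}\nabla I_6(\varphi)$.

\prop{6} The resulting injection $\Psi:\cF_b\to\cA_b$ is an algebraic open immersion. It takes the vector fields of $c_2,c_3$ to a basis of linear vector fields. Along $\cF_b$ the level set of the Casimirs is a smooth symplectic fourfold.

\pf Along a solution of \eqref{lax}, solve $\dot g_\infty=M_-g_\infty$ and $\dot g_0=-M_+g_0$ with initial value $1$. Then $g_0$ is holomorphic on $\C$, $g_\infty$ is holomorphic on $\P^1\setminus\{0\}$, and both conjugate $\varphi|_{t=0}$ to $\varphi|_t$. Differentiation shows
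\[g_0^{-1}g_\infty=\exp\bigl(tz^{-j}\nabla I_6(\varphi|_{t=0})\bigr).\]
So $\Psi$ turns the two flows into independent linear flows. In particular the two vector fields are independent at each point of $\cF_b$.

Consider a linear relation between the differentials of the six coefficients of $b$. By what we have just seen, it does not involve $c_2,c_3$. Its $(l_1,c_1)$-part gives a combination of $\nabla I_2(Y)$ and $\nabla I_6(Y)$ that commutes with $X$ and $Y$, and is therefore zero. Since $Y=\varphi(0)$ is regular, this part vanishes, and so does the rest. Hence $\cF_b$ is a smooth surface and the last assertion holds. The flows give local coordinates on $\cF_b$, so $\Psi$ is a holomorphic open embedding.

Finally, attach to a Higgs field the line bundle $\ker(\operatorname{ad}\varphi-x)$ on $\cC$. This defines a map $\cA_b\to\Pic\cC$. It is a translate of a homomorphism with differential $\eta\mapsto\gamma(\eta)$, which is injective by \eqref{six}. Its composition with $\Psi$ is rational and continuous, hence algebraic. So $\Psi$ is a lift of an algebraic map through an isogeny, and is algebraic.\done

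\prop{7} The complement of $\Psi(\cF_b)$ is $\cD_b$.

\pf We show that the Higgs fields with $\mu\ne0$ lie in $\cD_b$, with at most countably many exceptions. This suffices. Indeed, $\cF_b$ is then non-empty. It is also affine, because elements of $\overline\OO\setminus\OO$ have rank $\le2$ and give $c_3=0$. So its complement is a curve, and this curve must be $\cD_b$.

We use three observations.

(a) We may conjugate $\varphi$ by the centraliser of $\mu$, and by $\exp(k(z)e_\gamma)$ with $\deg k\le\gamma(\mu)$.

(b) Only countably many classes are meromorphically isomorphic to $\varphi_b$ off a given point $z_0\in\P^1$. For the gluing cocycle $g$ satisfies $g^6=\nu(u)$ with $u(\gamma)=\gamma(g)$. So six times the class lies in the group generated by the points over $z_0$.

(c) Suppose that $\varphi\in uf'+vf''+\fb'$, for a Borel subalgebra $\fb'$ with negative simple root vectors $f',f''$. Then $u,v\ne0$ by Proposition 2. They do not both attain the bound \eqref{bound}, since $X$ is not regular. If both are constant, then $\varphi\simeq\varphi_b$ over $\C$ by appendix {\bf A}, and (b) applies.

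An entry $\ge2$ in $\mu$ would put $\varphi$ in a parabolic, and $\mu=(1,1)$ contradicts (c). Two cases remain.

{\em The case $\mu=(1,0)$.} We show that $\varphi\simeq\varphi_b$. By (a) and (c) we may assume $\varphi\in f_\alpha+f_\beta+\fb$. A constant $\exp(te_\beta)$ makes the $\theta^\vee$-component of $\varphi(0)$ vanish. Now apply (a) with $\gamma=\alpha,\ \alpha+\beta,\ 2\alpha+\beta,\ 3\alpha+\beta$ in turn, to remove the components along $[e_\gamma,f_\alpha]$. We obtain
\[\varphi=f_\alpha+f_\beta+k_1\theta^\vee+k_2e_\alpha+k_3e_{3\alpha+\beta}+k_4e_\theta,\qquad k_1(0)=0 .\]
Then $X$ lies in the Slodowy slice at $f_\alpha$, which meets $\OO$ only in $f_\alpha$. Hence $k_1=0$ and $\deg k_3\le3=\theta(\mu)$. So (a) with $\gamma=\theta$ removes $k_3$, and $\varphi=\varphi_b$.

{\em The case $\mu=(0,1)$.} The part of $\varphi$ of $\mu$-weight $-2$ vanishes. The part of weight $-1$ is a non-zero constant, which is a binary cubic for the Levi subgroup $GL_2$. It is a limit of conjugates of $X$. A cubic with distinct roots lies in the ten-dimensional nilpotent orbit, so our cubic has a multiple root. We may thus take it to be $f_\beta$ or $f_{\alpha+\beta}$.

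For $f_\beta$, observation (c) leaves countably many classes. For $f_{\alpha+\beta}$, remove the $f_\alpha$-component by (a) with $\gamma=\beta$. Then
\[\varphi\in f_{\alpha+\beta}+v(z)e_\beta+\fb',\]
where $\fb'$ has the simple roots $\alpha+\beta$ and $-\beta$. By (c) we have $\deg v\le1$. By (b) and (c) we may assume that $v$ has a zero $z_0$ which is not a branch point of $\cC$.

Conjugate $\varphi$ by $(z-z_0)^\varpi$, where $\varpi=(3\alpha+\beta)^\vee=(1,-1)$. The result is a polynomial that satisfies \eqref{bound} for $\mu=(1,0)$, with the same $X$. By the first case it is isomorphic to $\varphi_b$. Near $z_0$ both fields can be diagonalised, and the conjugation then becomes a unit times $(z-z_0)^{\gamma^\vee}$ for a long root $\gamma$. So the class of $\varphi$ is $\pm\iota(\gamma)\in\cD_b$.\done

Propositions 4, 6 and 7 prove part (i) of the theorem.

\section{Variation of the periods}

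We identify $S^2H^0(\Omega^1_{\cA_b})$ with the forms $k(z)\omega^2$, $\deg k\le2$. This is the cotangent space of the moduli space. By {\sc Rauch}'s formula \cite{Rau}, moving the branch points $z_i$ by $\delta z_i$ changes the period matrix by a vector whose pairing with $k$ is a constant multiple of
\[\sum\delta z_i\Res_{z_i}\operatorname{tr}(k\omega^2)/dz .\]
Summing over the six sheets gives $\operatorname{tr}\omega^2=\frac49\,l\,dz^2/(cc^*)$. If $l,c$ are coprime, the branch points are given by $c/l^3\in\{0,\frac4{27}\}$. Up to a constant, the pairing is therefore
\begin{equation}\label{pair}
\langle k,\delta b\rangle=\sum_{cc^*=0}\Res\frac{k\,l\,(l\,\delta c-3c\,\delta l)}{N\,cc^*}\,dz,\qquad N:=lc'-3cl' .
\end{equation}
The formula also holds within the DGR-family with $a\ne0$ fixed. There the branch point $0$ does not move, and the integrand is regular at $0$.

\prop{8} The period map is dominant. On equivalence classes of $b$ it is not generically injective, even locally near a general point with $l$ constant.

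\pf Take $l=z$, $\delta l=0$ and $c$ general. By the residue theorem, \eqref{pair} is a combination, with non-zero coefficients, of the values of $k\,\delta c$ at $\infty$ and at the two roots of $N$. No $k\ne0$ annihilates all cubics $\delta c$. So the differential has rank three.

Next take $l=1+\epsilon z$ and $c=z^3+c_1z+c_0$ with $c_1\ne0$. Locally these represent each equivalence class once. At $\epsilon=0$ we have $N=c'$. The variations of $c_0,c_1$ pair through the values of $k\,\delta c$ at the roots of $c'$. They have rank two, with annihilator $k=c'$. The variation of $\epsilon$ pairs with $c'$ to $-3\sum\Res z\,dz/c^*=0$. So this dominant map of threefolds immerses the divisor $\epsilon=0$ and is ramified along it. Its local degree at a general point of the divisor is thus at least two.\done

\noindent{\bf proof of part (ii):} In view of Proposition 3, only the last two sentences remain.

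For $l=0$, a primitive sixth root of unity acts on $\cC$ through $x$. It multiplies $\omega$ and $z\omega$ by the same primitive sixth root. So $\cA_b\simeq E_\rho\times E_\rho$ by \cite[13.3.5]{BL}. This action determines the complex structure, so the polarised surface is constant on the connected set of all regular $b$ with $l=0$. We call it $\cA_*$.

Let $a\ne0$ and $h=0$. Then $N$ is a multiple of $z$, and $cc^*/z^2$ is an even quartic. For $k=k_2z^2+k_1z+k_0$ and $\delta c=\delta_3z^3+\delta_2z^2$, formula \eqref{pair} becomes a non-zero multiple of $\delta_3k_1+\delta_2k_2$. So the only conormal direction to the family is the square $\omega^2$.

Suppose that the very general Picard number were larger than one. Then near this point there would be a flat, non-scalar, Rosati-symmetric endomorphism. Its two real eigenvalues split $H^1$ into flat orthogonal summands, each containing one holomorphic form. The product of these two independent forms is conormal to the family, and it is not a square. This is a contradiction.\done

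\section{The surfaces that occur}

By Proposition 4 we need only consider very ample $(1,6)$-polarised surfaces $(\cA,L)$. Let $\bA$ be a component of their fine moduli space, with a level structure that includes level two.

\medskip\noindent{\em A pencil.} For a symmetric divisor $D$ of class $L$, the function
\[y\mapsto\operatorname{mult}_yD-\operatorname{mult}_0D \bmod 2\]
is a quadratic form on $\cA[2]$, and this form determines $\cO(D)$ \cite[\S4.7]{BL}. Its polar form depends only on $L$ and has a radical $K=\{0,o_1,o_2,o_3\}$. Exactly one such quadratic form has just four zeros, and its zero set is $K$.

In the corresponding line bundle, the eigenspace of sections with odd order at $0$ has dimension four, by the holomorphic Lefschetz formula. By very ampleness, two independent ones have zero differential at $0$. They span a canonical pencil $\Pi$. It contains every symmetric divisor of class $L$ which has multiplicity $\ge3$ at $0$ and has odd multiplicity exactly at $0$ and three further points of $\cA[2]$.

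In particular $\cD_b\in\Pi$, with $\{o_i\}=\{\iota(\infty_i)\}$. The tangents of $\cD_b$ at the $o_i$ all have direction $z=\infty$. So $\cD_b$ is a zero of the binary quadratic form
\[\fq(s):=ds(o_1)\wedge ds(o_2)\]
on $\Pi$.

Let $E\subset\cA$ be an elliptic subgroup of degree $3$. Then $(L-2E)^2=0$ and $(L-2E)L=6$, so $L-2E$ is a multiple of an elliptic subgroup $E'$. The multiple divides $(L-2E)E=3$. It is not $3$, since $E'$ would then have degree $2$. So $L\equiv2E+E'$ and $E\cap E'=\{0,\pm T\}$. The divisor $2E+E'$ belongs to $\Pi$, and $K=E'[2]$. Call $E$ {\em special} if a polarised automorphism of order $3$ fixes it pointwise. Equivalently, $E'$ has an automorphism of order $3$ that fixes $T$. In terms of the Weierstrass function of $E'$, this means $\wp(T)=0$.

\prop{9} The member $2E+E'$ is a zero of $\fq$. It is a simple zero unless $E$ is special.

\pf Let $s_0$ be its equation and $s$ a second generator of $\Pi$. Take linear coordinates $u,v$ with $E'=\{v=0\}$. Then $f:=(vs/s_0)|_{E'}$ is an odd elliptic function. It vanishes at $0$, and its only poles are at most double and lie at $\pm T$. It is not zero: otherwise $s$ would be the equation of $E'$ times a section of $\cO(2E)$ vanishing twice at $0$, hence a multiple of $s_0$. After scaling, therefore,
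\[f=\wp(u-T)-\wp(u+T).\]
Near $o_i$, in the trivialisation $s_0=v$, we have $ds\equiv f'(o_i)\,du$ modulo $dv$. So $\fq(s_0)=0$, and the derivative of $\fq$ at $s_0$ is proportional to
\[\wp'(T+o_1)-\wp'(T+o_2).\]
The three points $T+o_i$ lie on a line in the Weierstrass model. Its slope $m$ satisfies
\[m^2=4\sum\wp(T+o_i)=4\bigl(4\wp(2T)-\wp(T)\bigr)=12\,\wp(T).\]
So the derivative vanishes if and only if $\wp(T)=0$.\done

In the $\P^1$-bundle of pencils over $\bA$, let $\bB$ be the set of all pairs $(\cA_b,\cD_b)$, and let $\overline\bB$ be its closure. The space of regular $b$ is irreducible. So by Proposition 8 every component of $\overline\bB$ maps onto $\bA$.

\prop{10} Every point of $\overline\bB\setminus\bB$ has the form $(\cA,2E+E')$ with $E$ of degree $3$.

\pf Write the point $(\cA,D)$ as the limit of a one-parameter family $b(t)$ with $l,c$ coprime. After a base change, the line with its seven branch points tends to a stable tree. The Galois closure of $\cC_{b(t)}\to\P^1$ tends to an admissible cover of this tree \cite{ACV}. The map $\iota$ extends to the limit, with image cycle $D$.

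Let $U$ be the reflection representation of the Weyl group. For a component $Z$ of the tree, let $h(Z)$ be the multiplicity of $U$ in the holomorphic forms on the part of the Galois cover over $Z$. Then $\sum h(Z)\le2$, and
\begin{equation}\label{count}
2h(Z)=\sum_y\operatorname{codim}U^{g_y}-4+2\dim U^{\Gamma}.
\end{equation}
Here $\Gamma$ is the monodromy group over $Z$, and $y$ runs over the nodes and marked points of $Z$. Each $y$ corresponds to a cluster of branch points, and $g_y$ is the product of their local monodromies.

The forms of $\cA$ pull back to the $U$-isotypic part, and they are invariant under the stabiliser of a long root. Over $Z$ they therefore span a space of dimension at most $h(Z)$.

Suppose first that all $h(Z)\le1$. Then $D$ consists of translates of two elliptic subgroups. So $L\equiv mE+nE'$ with $m\ge n$ and $mn(E\cdot E')=6$. As $E$ has degree $6/m\ge3$, we have $m\le2$. As $D$ has multiplicity $\ge3$ at $0$, we get $(m,n)=(2,1)$ and $D=2E+E'$.

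Now suppose $h(Z)=2$ for some $Z$. If $U^\Gamma\ne0$, then \eqref{count} requires six of the $g_y$ to equal one and the same reflection. At least five of these clusters are single points. This is impossible, because each class of reflections occurs only three times.

So $U^\Gamma=0$, and the sum in \eqref{count} has its largest possible value $8$. Hence $\infty$ forms a cluster by itself, the other clusters have at most two points, and the two reflections in a pair are different.

Choose $z$ so that it becomes an affine coordinate on $Z$. Then the roots of $c$ and $c^*$ converge. Scale $b(t)$ so that $c_3$ and $c_3^*$ are bounded and do not both tend to zero. Then $b(t)$ has a limit $b=(l,c)$, and we claim that it is regular.

If $c$ or $c^*$ vanished identically, the other would be a multiple of $l^3$, and there would be a cluster of three points. So both are cubics. A multiple root of either at which $l=0$ is also a root of the other, which again gives three points. Near a multiple root at which $l\ne0$, the monodromy lies in the stabiliser of a non-zero point of the Cartan subalgebra. The two reflections would then be equal. So $b$ is regular, and $(\cA,D)=(\cA_b,\cD_b)$ lies in $\bB$.\done

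\noindent{\bf proof of part (iii):} Take a product $E_1\times E_2$ and the graph $E'$ of an isogeny of degree $3$, with $E'E_1=3$ and $E'E_2=1$. Then $L=2E_1+E'$ has type $(1,6)$, and no elliptic curve has degree $\le2$. For general $E_1$ the subgroup $E_1$ is not special. So $\fq$ does not vanish identically over $\bA$, by Proposition 9.

Since $\overline\bB\subset\{\fq=0\}$, the map $\overline\bB\to\bA$ has degree at most two. By Proposition 8 the degree is exactly two. So wherever $\fq\not\equiv0$, the fibre of $\overline\bB$ is the whole zero set of $\fq$. We distinguish three cases.

{\em $\cA$ has no elliptic subgroup of degree $3$.} The fibre of $\overline\bB$ is non-empty, and it lies in $\bB$ by Proposition 10. So $\cA$ occurs.

{\em $\cA$ has a non-special subgroup $E$ of degree $3$.} By Proposition 9 the fibre consists of $2E+E'$ and exactly one other member. If $E$ is the only subgroup of degree $3$, that member lies in $\bB$, and $\cA$ occurs. A second subgroup of degree $3$ gives a second reducible zero of $\fq$, and then $\cA$ does not occur.

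{\em $\cA$ has a special subgroup $E$ of degree $3$}, fixed by $\tau$. Suppose that $\cA$ occurs. We show that $\cA\simeq\cA_*$. The fibre of $\overline\bB$ is $\tau$-stable. If it is finite, it has at most two points, since $\bA$ is smooth, and $\tau$ fixes each of them. Otherwise it is all of $\Pi$, and $\tau$ fixes a member other than $2E+E'$. That member lies in $\bB$, because $E$ and $E'$ are the only $\tau$-stable elliptic subgroups. In both cases some $\cD_b$ is $\tau$-invariant.

So $\tau$ acts on $\cC_b$, and it permutes the $\infty_i$ cyclically. After a translation of $z$ it acts by $z\mapsto\zeta z$ and $x\mapsto\zeta'x$, where $\zeta^3=\zeta'^3=1$ and $\zeta\ne1$. The equation of the curve gives $l(\zeta z)=\zeta'^2l(z)$.

If $l_1\neq0$, the function $x^2/l$ is invariant, yet it separates the $\infty_i$. If $l$ is a non-zero constant, then $\zeta'=1$. In that case $\tau$ has the eigenvalues $\zeta,\zeta^2$ on $\omega,z\omega$, although it fixes $E$. Hence $l=0$ and $\cA\simeq\cA_*$.\done

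\noindent{\bf Remark:} Suppose that $E_1\ne E_2$ both have degree $3$. From $3=E_2(2E_1+E_1')$ we get $E_1E_2=E_1'E_2=1$. So the surfaces excluded by the second condition of (iii) are the products used in the proof. Those excluded by the third are the quotients $(E\times E_\rho)/(\Z/3)$ with a special subgroup $E$. Each family has one modulus.

\section{Appendix}

\noindent{\bf A.} We use the following results of {\sc Kostant} \cite{Ko1}, \cite{Ko2}.
\begin{itemize}
\item The invariants map $\cS$ isomorphically to $\C^2$.
\item Conjugation maps $G_2\times\cS$ smoothly onto the set of regular elements.
\item Conjugation maps the product of $\cS$ and the unipotent radical of the Borel subgroup isomorphically onto $f_\alpha+f_\beta+\fb$.
\item The centraliser of a regular element is connected and abelian, and $\nabla I_2,\nabla I_6$ form a basis of its Lie algebra.
\end{itemize}
Consequently, two holomorphic germs with regular values and equal invariants are conjugate. The automorphisms of such a germ $\varphi$ are the exponentials of $\cO\varphi\oplus\cO\nabla I_6(\varphi)$.

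\medskip\noindent{\bf B. Proposition:} For regular $b$, any two Higgs fields are isomorphic near $\infty$. Their local automorphisms are the $\exp\eta$, where $\eta$ is a meromorphic germ that commutes with $\varphi$ and whose eigenvalues tend to zero. These $\eta$ form the stalk of $\fa$.

\pf Put $w=s^2=1/z$ and $\Phi=w\varphi$. The invariants of $\Phi/s$ tend to $(l_1,c_3)$, which are those of a regular semisimple element. By transversality we may conjugate $\Phi$ into the Slodowy slice at $f_\alpha$:
\[\Phi=f_\alpha+w\bigl(k\,e_\alpha+m+y\bigr),\qquad m\in\mathfrak{sl}_2(\theta),\quad y\in\langle f_\beta,e_{3\alpha+\beta}\rangle,\]
with $k,m,y$ holomorphic in $w$.

If $y(0)=0$, conjugation of $\Phi/s$ by $s^{-\alpha^\vee/2}$ gives the limit $f_\alpha+k(0)e_\alpha$. This commutes with $\mathfrak{sl}_2(\theta)$, so it is not regular semisimple. Hence $y(0)\neq0$. The group $SL_2(\theta)$ acts on $y$ by its standard representation, so we can arrange $y=f_\beta$.

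Let $\lambda$ be the cocharacter with $\alpha(\lambda)=-1$ and $\beta(\lambda)=1$. Its weights on $\fg$ lie between $-2$ and $2$. Then $\tilde\Phi:=s^{-1}\Ad(s^\lambda)\Phi$ is holomorphic in $s$, and
\[\tilde\Phi(0)=f_\alpha+f_\beta+k(0)e_\alpha+k'e_\theta\in\cS .\]
This element is regular semisimple and depends only on $b$.

Put $\kappa=(-1)^\lambda$. Suppose that $\tilde\eta(s)$ is holomorphic, vanishes at $0$ and satisfies $\tilde\eta(-s)=\Ad(\kappa)\tilde\eta(s)$. Then $\Ad(s^{-\lambda})\tilde\eta$ is even in $s$ with at most a simple pole, and so is holomorphic in $w$. Call such an $\tilde\eta$ {\em admissible}.

There is a unique germ $\tilde\eta$, vanishing at $0$ and with values in $[\fg,\tilde\Phi(0)]$, whose exponential conjugates $\tilde\Phi$ into the centraliser of $\tilde\Phi(0)$. We have $\tilde\Phi(-s)=-\Ad(\kappa)\tilde\Phi(s)$, so uniqueness makes $\tilde\eta$ admissible. The resulting diagonal form is determined by $b$. This proves the first assertion.

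Let $g$ be an automorphism of $\Phi$. Then $\tilde g=s^\lambda gs^{-\lambda}$ lies in the torus centralising $\tilde\Phi$ and has bounded eigenvalues. So it is holomorphic in $s$. Its value $\tilde g(0)$ commutes with $\kappa$. Since $g$ is holomorphic, $\tilde g(0)$ lies in the parabolic subgroup with roots $\gamma(\lambda)\le0$. Hence
\[\tilde g(0)=n\exp(te_{3\alpha+\beta}),\]
with $n$ in the centraliser $GL_2$ of $\lambda$.

Now use that $\tilde g(0)$ fixes $\tilde\Phi(0)$. The part of $\lambda$-weight $1$ shows that $n$ fixes $f_\alpha$. For this $GL_2$, the vector $f_\alpha$ is a binary cubic with one double and one simple root. So $n$ lies in the maximal torus, and $\alpha(n)=1$. The components along $e_{2\alpha+\beta}$ and $f_\beta$ then give $t=0$ and $\beta(n)=1$. Thus $\tilde g(0)=1$.

So the automorphisms correspond to the admissible $\tilde\eta$ commuting with $\tilde\Phi$, which are the germs in the statement. Finally, $\tilde\Phi$ and $\nabla I_6(\tilde\Phi)$ are a frame of the centraliser, and they correspond to $s\varphi$ and $s^5\nabla I_6(\varphi)$. So these germs are spanned by $w\varphi$ and $w^3\nabla I_6(\varphi)$.\done

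\end{document}
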